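\documentclass{scrartcl}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\fA}{\mathcal{A}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\sep}{\mathrm{sep}}

\title{The diameter of graph associahedra:\\ trees, bounded treewidth, and separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We estimate the diameter $\delta(G)$ of the associahedron of an arbitrary connected graph $G$. We define a parameter $\Psi(G)$, the cost of dismantling $G$ with two kinds of moves, and show that $\delta(G)$ lies between $\Omega(\Psi(G)/\min\{k^3,\log n\})$ and $4\Psi(G)$, where $n$ is the number of vertices and $k$ is the treewidth. This determines the diameter up to a constant factor for every graph of bounded treewidth. For trees we obtain an explicit formula, which extends Berendsohn's entropy formula for caterpillars.

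We also prove that $\delta(G)\in\Omega(ns)$ if every balanced separator of $G$ has at least $s$ vertices. This is tight for grids and expanders. The proof uses brambles to identify many distinct rotations that cannot be avoided.
\end{abstract}

\section{Introduction}

A \emph{search tree} on a connected graph $G$ consists of a root $v\in V(G)$ whose subtrees are search trees on the components of $G-v$. These trees are the vertices of a polytope, the \emph{graph associahedron} $\fA(G)$~\cite{CD}, and its edges correspond to \emph{rotations}. We write $\delta(G)$ for the diameter of $\fA(G)$. For a path on $n$ vertices, $\fA(G)$ is the classical associahedron and its diameter is linear~\cite{STT,Pournin}. For a clique, the diameter is $\binom n2$.

Berendsohn~\cite{B22} showed that a caterpillar with $n$ spine vertices and $m$ legs has $\delta(G)\in\Theta(n+m(H+1))$, where $H$ is the entropy of the distribution of the legs along the spine. In this paper, we look for such an estimate for every graph. Consider the following two \emph{moves} on a connected graph with at least two vertices.
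\begin{itemize}
\item \emph{Deletion.} Remove one vertex.
\item \emph{Smoothing.} Choose two vertices $s,t$ and a nonempty set $W$ of vertices of degree two, each of which separates $s$ from $t$. Replace every maximal path in $W$ by an edge between its two outside neighbors.
\end{itemize}
A move is applied to one component of the current graph, and its \emph{cost} is the number of vertices of that component. Let $\Psi(G)$ be the least total cost of a sequence of moves that starts with $G$ and leaves no edges. For example, a path has $\Psi\le n+2$, whereas deletions alone would cost $\Theta(n\log n)$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $G$ be a connected graph with $n\ge2$ vertices and treewidth $k$. Then
\[
\delta(G)\le 4\Psi(G)\qquad\text{and}\qquad \Psi(G)\in\fO\big(\min\{k^3,\log n\}\cdot\delta(G)\big).
\]
\end{theorem}

Thus $\delta(G)\in\Theta(\Psi(G))$ for all graphs of bounded treewidth. For these graphs, the proof also gives a polynomial-time constant-factor approximation of $\delta(G)$.

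For trees there is a closed formula. Root the tree anywhere. At each non-leaf vertex $x$, call one child with a largest subtree \emph{heavy} and the other children \emph{light}. Let $\ell(x)$ be the total size of the subtrees of the light children of $x$, with $\ell(x)=0$ for leaves. The edges to heavy children partition the vertices into \emph{heavy paths}. For a heavy path $Q$, let
\[
m_Q=\sum_{x\in Q}\ell(x),\qquad H_Q=\sum_{x\in Q,\ \ell(x)>0}\frac{\ell(x)}{m_Q}\log\frac{m_Q}{\ell(x)}.
\]

\begin{theorem}\label{t:tree}
If $G$ is a tree with $n\ge2$ vertices, then $\delta(G)\in\Theta\big(n+\sum_Q m_Q(H_Q+1)\big)$, where the sum is over all heavy paths.
\end{theorem}

If a caterpillar is rooted at the end of a longest path, only one heavy path contributes to the sum, and we recover the theorem of~\cite{B22}.

The logarithmic bound in Theorem~\ref{t:main} comes from a lower bound that is useful by itself. Let $\sep(G)$ be the least size of a vertex set whose removal leaves no component with more than half of the vertices of $G$.

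\begin{theorem}\label{t:sep}
If $G$ is a connected graph with $n\ge2$ vertices, then $\delta(G)\in\Omega(n\cdot\sep(G))$.
\end{theorem}

It is known that $\delta(G)\le 2n\cdot\td(G)$, where the \emph{treedepth} $\td(G)$ is the least height of a search tree on $G$~\cite{CPV}. Theorem~\ref{t:sep} is therefore tight whenever $\td(G)\in\fO(\sep(G))$. In particular, the diameter is $\Theta(n^{2-1/d})$ for the $d$-dimensional grid with equal sides and fixed $d\ge2$. It is $\Theta(n^2)$ for bounded-degree expanders, although they have only $\fO(n)$ edges. By the planar separator theorem~\cite{LT}, its maximum over planar graphs is $\Theta(n^{3/2})$.

We conjecture that $\delta(G)\in\Theta(\Psi(G))$ holds for all graphs, with absolute constants. We do not prove this; see Section~\ref{s:conclusion}.

\paragraph{Related work.}
Manneville and Pilaud~\cite{MP} proved that $|E(G)|\le\delta(G)\le\binom n2$ and that adding edges cannot decrease $\delta$. Cardinal, Langerman, and P\'erez-Lantero~\cite{CLP} showed that the maximum of $\delta$ over trees is $\Theta(n\log n)$. Cardinal, Pournin, and Valencia-Pabon~\cite{CPV} showed that $\delta(G)\in\Theta(|E(G)|)$ for trivially perfect graphs. They also placed the maximum over graphs of treewidth $k$ between $\Omega(kn)$ and $\fO(kn\log n)$; Corollary~\ref{c:extremal} closes this gap. Berendsohn's thesis~\cite{B24} is a broad study of search trees on graphs. We could not consult its full text, and special cases of our results, in particular for trees, may overlap with it.

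Several of our tools are adapted from these papers. Projections were introduced for trees in~\cite{CLP} and extended to chordal graphs in~\cite{CPV}. The counting of alternations goes back to Wilber~\cite{Wilber} and is applied to rotation distance in~\cite{CLP,CPV,B22}. Deletion moves are implicit in the upper bounds of~\cite{CPV}, and smoothing generalizes the step of~\cite{B22} that lifts all legs above the spine. Path compression and leaf-removal orders also appear in Berendsohn's work on decremental tree minima~\cite{B26}.

\section{Preliminaries}

Graphs are simple and logarithms are binary. We write $|G|$ for the number of vertices of $G$, and we identify a vertex set with the subgraph it induces. A vertex $v$ \emph{separates} $s$ from $t$ if $s$ and $t$ lie in different components of $G-v$. We use the bound $\delta(G)\ge|G|-1$ from~\cite{MP} to absorb linear terms.

\paragraph{Rotations.}
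Let $c$ be a child of $p$ in a search tree. Rotating $(p,c)$ puts $c$ in the place of $p$ and makes $p$ a child of $c$. Each subtree below $c$ that contains a neighbor of $p$ in $G$ is reattached to $p$. All other subtrees keep their parents.

\paragraph{Paths and separators.}
An \emph{$A$--$B$ path} meets $A$ only in its first vertex and $B$ only in its last. We need two standard facts.

\begin{lemma}\label{l:two}
Let $A,B$ be nonempty vertex sets in a connected graph. There are two $A$--$B$ paths, possibly equal, such that each of their common vertices lies on every $A$--$B$ path.
\end{lemma}
\begin{proof}
Duplicate each vertex that lies on every $A$--$B$ path, and apply Menger's theorem.
\end{proof}

\begin{lemma}\label{l:twsep}
Let $G$ have treewidth at most $k$, let $A\subseteq V(G)$, and let $j\ge1$ be an integer. One can remove at most $j(k+1)$ vertices so that each component contains at most $|A|/(j+1)$ vertices of $A$.
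\end{lemma}
\begin{proof}
Root a tree decomposition. Repeatedly take a lowest bag whose subtree contains more than $|A|/(j+1)$ undiscarded vertices of $A$, remove this bag, and discard all vertices in its subtree. This happens at most $j$ times.
\end{proof}

\paragraph{Brambles.}
A \emph{bramble}~\cite{ST} is a family of connected vertex sets, any two of which intersect or are joined by an edge. Its \emph{order} is the least size of a \emph{hitting set}, that is, a set meeting every member. All members that avoid a set $Y$ lie in one component of $G-Y$. The next fact is well known (see~\cite{Reed}).

\begin{lemma}\label{l:reed}
Let $Z$ be a minimum hitting set of a bramble and let $|Y|<|Z|$. The component $R$ of $G-Y$ that contains the members avoiding $Y$ misses at most $|Y|$ vertices of $Z$.
\end{lemma}
\begin{proof}
The set $Y\cup(Z\cap R)$ is a hitting set, so it has at least $|Z|$ elements.
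\end{proof}

\section{Search trees as orderings}

An \emph{ordering} of $G$ is a permutation $\pi$ of its vertices. It defines a search tree $T(\pi)$, obtained by always choosing the earliest available vertex as the root. The subtree of $v$ consists of the component containing $v$ of the suffix that starts at $v$. We often regard a prefix as a set.

A \emph{swap} exchanges two consecutive vertices $u,v$. Let $X$ be the prefix before them. The swap is \emph{costly} if $u$ and $v$ lie in the same component of $G-X$, and \emph{free} otherwise. A free swap does not change $T(\pi)$, and a costly swap rotates $(u,v)$.

Conversely, the orderings that define a tree $T$ are its linear extensions, and these are connected by free swaps. Every rotation $(p,c)$ is a costly swap in a linear extension that lists $c$ directly after $p$. Hence the rotation distance between $T(\pi)$ and $T(\tau)$ equals the least number of costly swaps in a sequence of swaps from $\pi$ to $\tau$. We denote it by $d(\pi,\tau)$.

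\paragraph{Projections.}
Let $J$ be a connected minor of $G$, given by disjoint connected \emph{branch sets}. An ordering of $G$ \emph{projects} to an ordering of $J$ if we sort the branch sets by their first vertices.

\begin{lemma}\label{l:proj}
A swap of $u$ and $v$ changes the projection only if $u$ and $v$ are the first vertices of two branch sets, and then it swaps these two sets. If this swap is costly in $J$, then the original swap is costly in $G$.
\end{lemma}
\begin{proof}
The first statement is immediate. If the swap is costly in $J$, the two branch sets are joined by a path of branch sets that avoid the prefix $X$ before $u,v$. The union of these sets is connected in $G-X$.
\end{proof}

In particular, if $U_1,\dots,U_q$ are disjoint connected subsets of $G$, then
\begin{equation}\label{e:add}
\delta(G)\ge\delta(U_1)+\dots+\delta(U_q).
\end{equation}

\paragraph{Peelings.}
A \emph{peeling} of $G$ is a sequence $\sigma$ of distinct vertices such that removing any prefix of $\sigma$ leaves a connected or empty graph. If $\pi$ starts with $\sigma$, then $\sigma$ is a path in $T(\pi)$ starting at the root. Define
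\[
\gamma(G,\sigma)=\max_\tau\ \min_{\pi\text{ starts with }\sigma}d(\pi,\tau).
\]
Then $\gamma(G,\sigma)\le\delta(G)$, and extending $\sigma$ cannot decrease $\gamma$.

The \emph{merge} of sequences $\sigma_1,\dots,\sigma_q$ is formed in rounds. Each round takes the next element from every sequence that is not yet exhausted.

\begin{lemma}\label{l:alt}
Let $S\subseteq V(G)$, let $P_1,\dots,P_q$ be the components of $G-S$, and let $\sigma_i$ be a peeling of $P_i$. If the merge $\sigma$ of these sequences is a peeling of $G$, then
\[
\gamma(G,\sigma)\ge\sum_i\gamma(P_i,\sigma_i)+\frac12\Big(\sum_i|\sigma_i|-\max_i|\sigma_i|-1\Big),
\]
where an empty maximum is zero.
\end{lemma}
\begin{proof}
Let $\tau$ list $S$ and then, for each $i$, an ordering of $P_i$ that attains $\gamma(P_i,\sigma_i)$. Consider a sequence of swaps to $\tau$ from an ordering $\pi$ that starts with $\sigma$. By Lemma~\ref{l:proj}, at least $\gamma(P_i,\sigma_i)$ costly swaps have both vertices in $P_i$. If $\sigma$ is empty, we are done.

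Otherwise, let $z$ be the last vertex of $\sigma$. Give each of $S,P_1,\dots,P_q$ its own color, and count the color changes on the path from the root to $z$. A round with $j$ elements contributes $j-1$ changes, so the count in $T(\pi)$ is at least $\sum_i|\sigma_i|-\max_i|\sigma_i|$. In $T(\tau)$ it is at most one.

A rotation $(p,c)$ can alter this path only by exchanging $p$ and $c$, or by inserting or deleting one of them next to the other. So the count changes by at most two, and it does not change if $p$ and $c$ have the same color. The rotations between different colors thus supply the remaining term.
\end{proof}

\section{Upper bound}\label{s:upper}

We show that each move can be simulated by a number of rotations proportional to its cost. The main case is smoothing.

\begin{lemma}\label{l:sweep}
Let $W$ be a set of vertices of $G$, each of which separates $s$ from $t$. There is an ordering $\omega$ of $W$ such that every ordering of $G$ can be turned into one ending with $\omega$ using at most $2|G|$ costly swaps.
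\end{lemma}
\begin{proof}
Consider the path from the root to $t$ in the current search tree. While some node $p$ on this path has a child $c$ off the path, rotate $(p,c)$. The node $c$ joins the path and no node leaves it. After fewer than $|G|$ rotations, the tree is a path ending in $t$. Every nonempty suffix of the ordering is now connected and contains $t$.

Number $W$ as $w_1,\dots,w_q$ along a path from $s$ to $t$. Then $w_i$ separates $w_j$ from $t$ whenever $j<i$. Consequently, $w_1,\dots,w_q$ appear in this order.

Now scan the ordering from left to right. We maintain that the scanned part ends with the block $w_i,\dots,w_1$ of all vertices of $W$ seen so far. Move the next vertex $y$ to the front of this block; if $y=w_{i+1}$, it becomes part of the block. The vertex $y$ is connected to $t$ within the unscanned suffix. So $y$ and $w_j$ lie in different components of $G-w_i$ for $j<i$, and the swaps with $w_1,\dots,w_{i-1}$ are free. Each $y$ therefore needs at most one costly swap. The final ordering ends with $\omega=(w_q,\dots,w_1)$.
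\end{proof}

\begin{lemma}\label{l:upper}
There is an ordering $\tau$ with $d(\pi,\tau)\le2\Psi(G)$ for all $\pi$. Hence $\delta(G)\le4\Psi(G)$.
\end{lemma}
\begin{proof}
We use induction on $|G|$ and consider the first move of an optimal sequence.

If it deletes $v$, move $v$ to the front with fewer than $|G|$ swaps. Swaps between different components of $G-v$ are then free, so we can group the components and treat each of them by induction.

If it smooths $W$ and produces $G'$, apply Lemma~\ref{l:sweep}. While $W$ stays at the end, a swap of two other vertices is costly in $G$ exactly when it is costly in $G'$. Apply induction to $G'$.
\end{proof}

\paragraph{Trees.}
Let $G$ be a rooted tree. For a subpath $I$ of a heavy path $Q$, let $m_I=\sum_{x\in I}\ell(x)$, and let $G_I$ consist of $I$ and the subtrees of the light children of its vertices.

We split $Q$ recursively, as in Mehlhorn's nearly optimal binary search trees~\cite{Mehlhorn}. If $m_I>0$, the \emph{median} of $I$ is the first vertex at which the partial sums of $\ell$ reach $m_I/2$. Removing it leaves two subpaths, possibly empty, each of weight at most $m_I/2$. We continue with both. Let $c_Q$ be the sum of $m_I$ over all subpaths that arise, including $Q$.

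The medians are the vertices with $\ell(x)>0$, and they form a binary tree. If $a(x)\ge1$ is the depth of $x$ in this tree, then $c_Q=\sum_x\ell(x)a(x)$. Halving gives $a(x)\le1+\log(m_Q/\ell(x))$. Also $\sum_x3^{-a(x)}\le1$, so Gibbs' inequality gives the lower bound in
\begin{equation}\label{e:entropy}
m_QH_Q/\log3\le c_Q\le m_Q(H_Q+1).
\end{equation}

To dismantle $G_Q$, smooth the inner vertices of $Q$ that have $\ell(x)=0$, and delete the ends of $Q$ that have $\ell(x)=0$. This costs at most $3(|Q|+m_Q)$. Then delete the medians in recursive order. The component belonging to $I$ has at most $2m_I$ vertices, so this costs at most $2c_Q$. Only the light subtrees remain, and we recurse on them. Thus
\[
\Psi(G)\le3n+5\sum_Qm_Q(H_Q+1),
\]
and Lemma~\ref{l:upper} gives the upper bound of Theorem~\ref{t:tree}.

\section{Lower bound}

We first treat trees and then graphs of bounded treewidth, in both cases with Lemma~\ref{l:alt}. The bound in terms of separators needs a different argument.

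\subsection{Trees}

We construct two peelings. Both list every vertex after all its descendants, which ensures that the merges below are peelings.

For the first, define a sequence for each vertex $x$ by merging the sequences of its children and appending $x$. In Lemma~\ref{l:alt} with $S=\{x\}$, the total length minus the maximum length is $\ell(x)$. Summing over $x$ gives
\begin{equation}\label{e:tree1}
2\delta(G)\ge\sum_Qm_Q-n.
\end{equation}

For the second, we define for each subpath $I$ from Section~\ref{s:upper} a peeling $\sigma_I$ of $G_I$ that lists the $m_I$ vertices outside $I$. If $m_I=0$, it is empty. Otherwise let $x$ be the median of $I$. The components of $G_I-x$ are of two kinds:
\begin{itemize}
\item at most two graphs $G_{I'}$ with $I'\subset I$, for which we use $\sigma_{I'}$;
\item the light subtrees at $x$. Each equals $G_{Q'}$ for a heavy path $Q'$, and we use $\sigma_{Q'}$ followed by $Q'$ from bottom to top.
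\end{itemize}
Let $\sigma_I$ be the merge of these sequences. Their total length is $m_I$, and none is longer than $m_I/2+\ell(x)$. So the last term in Lemma~\ref{l:alt} is at least $\frac12(m_I/2-\ell(x)-1)$. Each vertex is a median at most once, and hence
\begin{equation}\label{e:tree2}
2\delta(G)\ge\sum_Q(c_Q/2-m_Q)-n.
\end{equation}

By \eqref{e:tree1}, \eqref{e:tree2}, and $\delta(G)\ge n-1$, each of $n$, $\sum_Qm_Q$, and $\sum_Qc_Q$ is $\fO(\delta(G))$. With \eqref{e:entropy}, this completes the proof of Theorem~\ref{t:tree}.

\subsection{Graphs of bounded treewidth}\label{s:tw}

Fix $k\ge1$ and let $b=60(k+1)$. An \emph{instance} $(G,Z)$ is a connected graph of treewidth at most $k$ with a nonempty set $Z$ of at most $b$ \emph{terminals}. A vertex is \emph{essential} if it is a terminal or separates two terminals. Otherwise it is \emph{optional}. Let $m$ be the number of optional vertices.

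We will decompose instances recursively. The cost of dismantling will be governed by the optional vertices, and we will show that a fixed fraction of them can be peeled.

A \emph{Steiner tree} is a subtree $F$ of $G$ that contains $Z$ and has no leaves outside $Z$. It contains all essential vertices. Its \emph{special} vertices are the terminals and the vertices of degree at least three in $F$. There are fewer than $2b$ of them, and they cut $F$ into fewer than $2b$ paths, called \emph{segments}. If $v\in F$ is not special, then $F-v$ has two components and both contain terminals. This gives the following.

\begin{observation}\label{o:link}
If $v$ is essential and not special in $F$, then the two components of $F-v$ lie in different components of $G-v$.
\end{observation}

Let $G'$ be obtained from $G$ by smoothing all essential non-terminal vertices of degree two. Fix a terminal $z_0$. Each smoothed vertex separates $z_0$ from another terminal, so at most $b$ moves suffice. The optional vertices of $(G',Z)$ are those of $(G,Z)$.

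\begin{lemma}\label{l:size}
$|G'|\le3m+6b$.
\end{lemma}
\begin{proof}
Take a Steiner tree $F$ of $G'$, and call its essential non-special vertices \emph{links}. Links have degree at least three in $G'$. A link is \emph{inner} if it is neither the first nor the last link on its segment. At most $6b$ essential vertices are not inner links.

An inner link $v$ has a neighbor $w$ other than the two links next to $v$ on its segment. By Observation~\ref{o:link}, $w$ is either outside $F$ or strictly between these two links. In both cases $w$ is optional.

By the same observation, if an optional vertex is adjacent to two links, then no other link lies between them in $F$. So it is adjacent to at most two inner links, and there are at most $2m$ inner links.
\end{proof}

The next lemma finds a sparse subgraph that offers a detour around each optional vertex. It lets us keep the number of terminals bounded even when $G$ has vertices of large degree.

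\begin{lemma}\label{l:cert}
There are a subgraph $\Gamma$ of $G'$ containing $Z$ and a set $Z^+$ of at most $2b$ vertices such that
\begin{enumerate}[(i)]
\item for each optional vertex $v$, all terminals lie in one component of $\Gamma-v$; and
\item each vertex has at most four $\Gamma$-neighbors outside $Z^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\Gamma=\{z_0\}$. While some terminal $z$ is not in $\Gamma$, add two $z$--$\Gamma$ paths given by Lemma~\ref{l:two}, and put their penultimate vertices into $Z^+$. A vertex has degree at most four when it is added, and all its later neighbors are in $Z^+$. This proves (ii).

For (i), fix any vertex $v$. We maintain that two vertices of $\Gamma-v$ that are connected in $G'-v$ are connected in $\Gamma-v$. After a step, every new vertex other than $v$ is connected in $\Gamma-v$ to $z$ or to an old vertex. Moreover, if $z$ is connected to an old vertex in $G'-v$, then one of the two new paths avoids $v$. So the invariant is preserved.
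\end{proof}

\paragraph{The decomposition.}
Apply Lemma~\ref{l:twsep} in $G'$ twice: to $Z\cup Z^+$ with $j=5$, and to the optional vertices with $j=1$. We obtain a set $S$, which we may take to be nonempty, with $|S|\le6(k+1)=b/10$. Each component $P$ of $G'-S$ contains at most $b/2$ vertices of $Z\cup Z^+$ and at most $m/2$ optional vertices. Let $Z_P$ consist of
\begin{itemize}
\item the vertices of $Z$ in $P$,
\item all $\Gamma$-neighbors of $S$ in $P$, and
\item one neighbor in $P$ of each vertex of $S$ that is adjacent to $P$.
\end{itemize}
Then $1\le|Z_P|\le b/2+5|S|\le b$. The instances $(P,Z_P)$ are the \emph{children} of $(G,Z)$. The last item ensures the following.

\begin{observation}\label{o:glue}
If $K_P$ is a connected set with $Z_P\subseteq K_P\subseteq P$ for each child, then $S\cup\bigcup_PK_P$ is connected in $G'$ and contains $Z$.
\end{observation}

In particular, a vertex that is optional in a child is optional in $(G,Z)$. Let $m_P$ be the number of optional vertices of $(P,Z_P)$. Call a vertex \emph{fresh} if it is optional in $(G,Z)$ but not optional in any child, and let $f$ be the number of fresh vertices. Then
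\begin{equation}\label{e:fresh}
m=f+\sum_Pm_P\qquad\text{and}\qquad m_P\le m/2.
\end{equation}

\begin{lemma}\label{l:peel}
Let $\kappa=20b^2$. One can assign a peeling $\sigma$ of $G$ to every instance $(G,Z)$ such that the following hold, where $\sigma_P$ is the peeling assigned to the child $(P,Z_P)$.
\begin{enumerate}[(a)]
\item The vertices outside $\sigma$ are exactly the vertices of a Steiner tree.
\item If $m>0$, then $m\le\kappa(|\sigma|-\frac12)$.
\item $\gamma(G,\sigma)\ge\sum_P\gamma(P,\sigma_P)+\frac12\big((m/2-f)/\kappa-1\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|G|$. Let $F_P$ be the Steiner tree left by $\sigma_P$. By Observation~\ref{o:glue}, the merge of the $\sigma_P$ is a peeling of $G'$. It leaves the subgraph $J$ induced by $S$ and the trees $F_P$.

Let $K$ be a smallest connected subset of $J$ that contains $Z$, and let $F$ be a spanning tree of $K$. By minimality, $F$ is a Steiner tree. Let $D=V(J)\setminus K$. We define $\sigma$ as the merge, followed by $D$ in order of decreasing distance from $K$ in $J$. This is a peeling of $G'$.

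Each edge created by smoothing is a bridge between terminals, so it belongs to $F$. Hence $\sigma$ is also a peeling of $G$, and it leaves the vertices of a subdivision of $F$. This proves (a). We can represent $G'$ as a minor of $G$ by adding each smoothed path to the branch set of a neighbor in $K$. An ordering that starts with $\sigma$ then projects to one that starts with $\sigma$, and Lemma~\ref{l:proj} gives $\gamma(G,\sigma)\ge\gamma(G',\sigma)$.

By induction, $|\sigma_P|\ge m_P/\kappa$ for every child. If we omit a longest $\sigma_P$, then by \eqref{e:fresh} the others have total length at least $(m/2-f)/\kappa$. So (c) follows from Lemma~\ref{l:alt}, applied in $G'$.

For (b), we first show that
\begin{equation}\label{e:f}
f\le3b|D|+5b^2.
\end{equation}
A fresh vertex lies in $S$ or is essential in a child, so it lies in $J$. At most $|D|$ fresh vertices lie in $D$.

Call a vertex of $K$ \emph{exceptional} if it is special in $F$ or in some $F_P$. Since $F$ has at most $b$ leaves, the vertices of $S$ have total degree at most $2|S|+b$ in $F$. So $K$ meets at most $2b$ children, and there are at most $2b+4b^2\le5b^2$ exceptional vertices.

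Let $v\in K$ be fresh and not exceptional. We claim that $v$ does not separate any two terminals in $J$. By Lemma~\ref{l:cert}, they are joined by a path in $\Gamma-v$. Each maximal subpath inside a child $P$ has both ends in $Z_P$. Replace it by the path in $F_P$ with the same ends. If $v\in P$, then $v$ is essential in $(P,Z_P)$ and not special in $F_P$, so the replacement avoids $v$ by Observation~\ref{o:link}. This proves the claim.

Now let $I\ne\emptyset$ be the set of inner vertices of a segment of $F$. Let $A$ and $B$ be the components of $F-I$, and take two $A$--$B$ paths in $J$ as in Lemma~\ref{l:two}. Their inner vertices lie in $I\cup D$, and each path has at least $|I|$ of them by the minimality of $K$. Let $X$ be the set of their common inner vertices. Then $X\subseteq I$, and each vertex of $X$ separates two terminals in $J$. Counting gives $2|I|\le|I|+|D|+|X|$, so $|I\setminus X|\le|D|$. By the claim, each segment thus contains at most $|D|$ fresh non-exceptional vertices. There are fewer than $2b$ segments, and \eqref{e:f} follows.

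If $D\ne\emptyset$, then $f\le8b^2|D|\le\kappa(|D|-\frac12)$, and (b) follows from \eqref{e:fresh}. If $D=\emptyset$, then $f\le\kappa/4$, and there are three cases.
\begin{itemize}
\item At least two children have $m_P>0$. Then $m\le\kappa(|\sigma|-1)+\kappa/4$ by induction.
\item Exactly one child has $m_P>0$. Then $|\sigma|\ge1$ and $m\le m/2+\kappa/4$, so $m\le\kappa/2$.
\item No child has $m_P>0$. By (a), only optional vertices are peeled, so all $\sigma_P$ are empty and $K=V(G')$. By the minimality of $K$, we have $m=0$.\qedhere
\end{itemize}
\end{proof}

Now let $G$ have $n\ge2$ vertices and treewidth $k$. Start with one arbitrary terminal and decompose recursively. There are at most $n$ instances, since each deletes a vertex. Let $M$ be the sum of $m$ over all instances.

An instance uses at most $b$ smoothing moves, followed by at most $b$ deletions in $G'$. The total size of its children is less than $|G'|$. By Lemma~\ref{l:size},
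\[
\Psi(G)\le bn+2b(3M+6bn).
\]
On the other hand, each vertex is fresh in at most one instance. Summing Lemma~\ref{l:peel}(c) over all instances gives
\[
2\delta(G)\ge(M/2-n)/\kappa-n.
\]
Hence $M\in\fO(k^2\delta(G))$ and $\Psi(G)\in\fO(k^3\delta(G))$, as claimed in Theorem~\ref{t:main}.

For fixed $k$, these inequalities and Lemma~\ref{l:upper} also show that $\delta(G)\in\Theta(n+M)$. The decomposition, and therefore $M$, can be computed in polynomial time.

\subsection{Balanced separators}\label{s:sep}

Lemma~\ref{l:alt} gains less than one rotation per vertex at each level of a decomposition. The next lemma will gain $r^2$ rotations from a group of $\fO(r)$ vertices.

\begin{lemma}\label{l:cross}
Let $r\ge1$ be an integer and let $C_0\subseteq C_1\subseteq\dots\subseteq C_q\subseteq V(G)$. Let $\fB_0,\dots,\fB_q$ be brambles of order at least $2r$ whose union is a bramble. Suppose that every member of $\fB_i$ is contained in $C_i$ and, if $i\ge1$, is not contained in $C_{i-1}$. Then $\delta(G)\ge qr^2$.
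\end{lemma}
\begin{proof}
Discard members of $\fB_0$ until its order is exactly $2r$. For $X\subseteq V(G)$, let $\rho_i(X)$ be the order of the bramble formed by the members of $\fB_i$ that avoid $X$. For $i\ge1$, let $\mu_i(X)=\min_{j<i}\rho_j(X)$. Adding a vertex to $X$ lowers each of these values by zero or one. If it lowers some value, then the vertex lies in a member of $\bigcup_j\fB_j$ that avoids $X$.

Let $\pi$ be an ordering that has every $V(G)\setminus C_i$ as a prefix. Let $\tau$ start with a minimum hitting set of $\fB_0$. Fix a sequence of swaps from $\pi$ to $\tau$. We assign a costly swap to each triple $(i,\alpha,\beta)$ of integers with $1\le i\le q$ and $0\le\alpha<r\le\beta<2r$.

Call $X$ a \emph{witness} for the triple if $\rho_i(X)\le\alpha$ and $\mu_i(X)>\beta$. The prefix $V(G)\setminus C_{i-1}$ of $\pi$ is a witness. No prefix $X$ of $\tau$ is a witness, because
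\[
\mu_i(X)\le\rho_0(X)=\max\{2r-|X|,0\}\le\rho_i(X).
\]
So there is a swap before which some prefix is a witness and after which none is. Suppose it exchanges $u,v$, in this order, after the prefix $X$. The only prefix that disappears is $Y=X\cup\{u\}$. Thus $Y$ is a witness, while $X$ and $Y\cup\{v\}$ are not. By monotonicity,
\[
\rho_i(X)>\rho_i(Y)=\alpha\qquad\text{and}\qquad\mu_i(Y\cup\{v\})<\mu_i(Y)=\beta+1.
\]
Therefore $u$ and $v$ both lie in members of $\bigcup_j\fB_j$ that avoid $X$. These members lie in one component of $G-X$, so the swap is costly.

Finally, $Y$ determines the triple: $i$ is the least index with $\rho_i(Y)<r$, and then $\alpha=\rho_i(Y)$ and $\beta=\mu_i(Y)-1$. So the $qr^2$ triples receive distinct swaps.
\end{proof}

To make $q$ large, we need a bramble that leaves many vertices unused. Call a connected set \emph{large} if it has more than $|G|/2$ vertices. The large sets form a bramble of order $\sep(G)$. For $|Y|<\sep(G)$, let $L(Y)$ be the large component of $G-Y$.

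\begin{lemma}\label{l:core}
Let $G$ be connected, with $n$ vertices and $s=\sep(G)\ge2$. There are a set $C_0$ of at most $19n/20$ vertices and a bramble $\fB_0$ of subsets of $C_0$ such that
\begin{enumerate}[(i)]
\item $\fB_0$ has order at least $s/12$; and
\item if $|Y|\le s/2$, then every member of $\fB_0$ that avoids $Y$ lies in $L(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that
\begin{equation}\label{e:cheap}
\text{some set $Y'$ has $|Y'|\le3s/4$ and $|L(Y')|\le19n/20$.}
\end{equation}
Let $C_0=L(Y')$, and let $\fB_0$ consist of the large sets of $G$ contained in $C_0$. Any hitting set of $\fB_0$, together with $Y'$, meets all large sets. So the order is at least $s/4$, and (ii) is clear.

Now suppose that \eqref{e:cheap} fails. Considering any set of $\lfloor3s/4\rfloor\ge s/2$ vertices shows that $s<n/10$. Let $S$ be a set of $s$ vertices that meets all large sets. The components of $G-S$ have at most $n/2$ vertices each and more than $9n/10$ in total. We can therefore group them into two sets $A$ and $B$ of at least $n/5$ vertices each.

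Let $C_0=A\cup S$, and let $\fB_0$ consist of the connected subsets of $C_0$ that contain more than $s/2$ vertices of $S$. If $|Y|\le s/2$, then $L(Y)$ misses at most $s/2$ vertices of $S$ by Lemma~\ref{l:reed}. So $L(Y)$ meets every member, which gives (ii).

Suppose that $\fB_0$ has a hitting set $Y$ with $|Y|<s/12$. Each component of $C_0-Y$ contains at most $s/2$ vertices of $S$. So we can divide these components into two groups, each containing at most $2s/3$ vertices of $S$. The union $R$ of one of the groups satisfies
\[
|R\cap A|\ge(|A|-|Y|)/2>n/20.
\]
The set $Y'=Y\cup(R\cap S)$ has at most $3s/4$ vertices, and $R\cap A$ is a union of components of $G-Y'$. None of these is large, since they avoid $S$. Thus $Y'$ satisfies \eqref{e:cheap}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sep}]
Let $s=\sep(G)$. Since $\delta(G)\ge n-1$, we may assume that $s\ge640$. Let $r=\lfloor s/640\rfloor$ and $\lambda=2n/s$.

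We first pass to a subgraph in which small sets cut off few vertices. Among the sets $Y$ with $|Y|<s$, let $Y_0$ minimize $|L(Y)|+\lambda|Y|$. Comparing with the empty set shows that $|Y_0|<s/4$. Let $J=L(Y_0)$.

If $Y\subseteq V(J)$ and $|Y|\le3s/4$, then $L(Y_0\cup Y)$ is a component of $J-Y$ with more than $n/2\ge|J|/2$ vertices. Hence $\sep(J)>3s/4$. By the choice of $Y_0$,
\begin{equation}\label{e:robust}
\text{this component misses at most $\lambda|Y|$ vertices of $J$.}
\end{equation}
Apply Lemma~\ref{l:core} to $J$ to obtain $C_0$ and $\fB_0$. The set $C_0$ misses more than $n/40$ vertices of $J$. Let $Z\subseteq C_0$ be a minimum hitting set of $\fB_0$. Then $|Z|\ge s/16\ge4r$.

We now grow $C_0$ in steps. Suppose that $C_{i-1}$ misses at least $n/80$ vertices of $J$. We claim that $J$ contains $4r$ disjoint paths from $V(J)\setminus C_{i-1}$ to $Z$. Let $|Y|<4r$. Some member of $\fB_0$ avoids $Y$. It contains a vertex of $Z$ and lies in the large component of $J-Y$. By \eqref{e:robust}, this component misses fewer than $4r\lambda\le n/80$ vertices, so it contains a vertex outside $C_{i-1}$. Menger's theorem now gives the claim.

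Shorten the paths so that only their first vertices lie outside $C_{i-1}$, and add these $4r$ vertices to $C_{i-1}$ to form $C_i$. The process runs for $q\ge n/(320r)$ steps.

For $i\ge1$, let $\fB_i$ consist of the connected subsets of $C_i$ that contain a member of $\fB_0$ and are not contained in $C_{i-1}$. The union of all $\fB_i$ is a bramble. To bound the order of $\fB_i$, let $|Y|<2r$. By Lemma~\ref{l:reed}, applied inside $C_0$, some component $R$ of $C_0-Y$ contains a member of $\fB_0$ and misses fewer than $2r$ vertices of $Z$. Of the $4r$ paths of step $i$, fewer than $2r$ meet $Y$ and fewer than $2r$ end outside $R$. Any remaining path, together with $R$, is a member of $\fB_i$ that avoids $Y$.

So each $\fB_i$ has order at least $2r$, and Lemma~\ref{l:cross} gives $\delta(G)\ge qr^2\ge nr/320\in\Omega(ns)$.
\end{proof}

We can now finish the proof of Theorem~\ref{t:main}. Dismantle $G$ recursively: in each component $U$ with at least two vertices, delete $\sep(U)$ vertices so that all remaining components have at most $|U|/2$ vertices. This step costs at most $|U|\cdot\sep(U)$, which is $\fO(\delta(U))$ by Theorem~\ref{t:sep}. The components on one level of the recursion are disjoint, so each level costs $\fO(\delta(G))$ by \eqref{e:add}. There are at most $\log n$ levels, and hence $\Psi(G)\in\fO(\delta(G)\log n)$.

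Finally, we determine the worst case for each treewidth.

\begin{corollary}\label{c:extremal}
For $1\le k<n$, the maximum of $\delta(G)$ over connected graphs with $n$ vertices and treewidth at most $k$ is $\Theta(kn\log(2n/k))$.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:twsep}, each level of the above recursion costs at most $(k+1)n$. After $\lceil\log(n/k)\rceil$ levels, all components have at most $k$ vertices, and deleting the rest costs at most $kn$. Lemma~\ref{l:upper} gives the upper bound.

For the lower bound, let $j=\lceil k/2\rceil$ and $p=\lfloor n/j\rfloor\ge2$. By Theorem~\ref{t:tree}, some tree on $p$ vertices has two orderings at distance $\Omega(p\log p)$. Replace each vertex by a clique of size $j$ and each edge by a complete bipartite graph, and expand both orderings accordingly. The treewidth is at most $2j-1\le k$.

Choosing one uniformly random vertex from each clique, independently, gives a copy of the tree. Any given swap has both its vertices in this copy with probability at most $1/j^2$. By Lemma~\ref{l:proj}, the expanded orderings are at distance $\Omega(j^2p\log p)$. Attach leaves to reach exactly $n$ vertices; by \eqref{e:add}, this does not lower $\delta$.
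\end{proof}

\section{Conclusion}\label{s:conclusion}

The parameter $\Psi(G)$ gives the diameter of $\fA(G)$ up to a constant factor when $G$ has bounded treewidth or satisfies $\td(G)\in\fO(\sep(G))$. For all other graphs it does so up to a factor $\fO(\log n)$. Whether $\delta(G)\in\Theta(\Psi(G))$ always holds remains open.

Our two lower bounds fall short of this in different ways. The argument of Section~\ref{s:tw} adds up the contributions of all levels of a decomposition, but does not profit from large separators. The argument of Section~\ref{s:sep} obtains the full contribution of a large separator, but only on one level. To combine them, one would need a single peeling that preserves large brambles on all levels, and a version of Lemma~\ref{l:cross} that does not count the same rotation on many levels.

\end{document}
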